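\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bU}{\mathbb{U}}

\begin{document}

\title{Harmonic Coding Revisited: A Short Proof of Optimality for Private Gradient-Type Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A master wants the sum of a degree $d$ polynomial over $K$ inputs, and must obtain it from workers who individually learn nothing about the data. Yu and Avestimehr showed that their Harmonic Coding scheme does this with $K(d-1)+2$ workers, and that no linear scheme uses fewer when the characteristic of the field exceeds $d$. We give a short, self-contained proof of both statements. The validity of the scheme follows from one polynomial division. For the converse, we restrict the inputs to a line and observe that $K(d-1)+2$ explicit monomials are linearly independent as functions on the set of workers. This dimension count replaces the reduction to multilinear maps, the reduction to batch evaluation, and the inductive lower bound for Lagrange Coded Computing on which the original proof depends.
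\end{abstract}

\section{Introduction}

Many learning algorithms spend most of their time adding up the values of one function over the pieces of a dataset. Following Yu and Avestimehr \cite{YA}, we call
\begin{align}\label{eq:def}
 f(X_1,\dots,X_K)\triangleq g(X_1)+\dots+g(X_K)
\end{align}
a \emph{gradient-type function} when $g$ is a polynomial. To outsource $f$ privately, a master gives each worker a masked linear combination of the inputs. Each worker applies $g$ to what it receives, and the master combines the answers. The question is how many workers this takes.

The main theorem of \cite{YA} answers this question for linear schemes: with $d=\deg g$, the number is $K(d-1)+2$, provided that the field is large and its characteristic exceeds $d$. The upper bound is attained by an explicit scheme, Harmonic Coding. The lower bound is proved by two reductions that lead to an earlier converse \cite{LCC}. In this paper we prove the whole theorem directly, using only polynomial division, interpolation and linear algebra.

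For the upper bound we keep the scheme of \cite{YA} and change how it is verified. In a suitable parameter, each $g(X_j)$ is the leading coefficient of a degree $d$ polynomial whose values are known at $d-1$ fixed points. Dividing by the polynomial that vanishes at those points leaves a linear quotient with slope $g(X_j)$. The slopes telescope, and no interpolation coefficient has to be computed.

The main simplification is in the converse. Any linear scheme, for any $g$ of degree $d$, writes $x_1^d+\dots+x_K^d$ as a combination of $d$th powers of linear forms, one for each worker. Privacy lets us regard these forms as points of a $K$-dimensional affine space. If there were too few points, a nonzero combination of the monomials
\begin{align}\label{eq:list}
 1,\qquad x_k^j\quad(1\le k\le K,\ 1\le j\le d-1),\qquad x_1^d
\end{align}
would vanish on all of them, and a single multiplication then gives a contradiction. The list has $K(d-1)+2$ entries, which accounts for the formula.

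\noindent\textbf{Related Work.}
Secret sharing \cite{Shamir} computes $f$ privately with $K(d+1)$ workers, and Lagrange Coded Computing \cite{LCC} does so with $Kd+1$. Harmonic Coding, its telescoping structure, and the theorem proved here are due to \cite{YA}; we know of no other proof in the literature. The counting method in our converse comes from the study of Waring rank, where sums of powers are bounded through apolarity and Hilbert functions. The closest results are those of Carlini, Catalisano and Geramita \cite{CCG} and of Carlini, Catalisano, Chiantini, Geramita and Woo \cite{CCCGW}. In characteristic zero, our Lemma~\ref{lem:conv} can be deduced from \cite[Theorem~3.3]{CCCGW}, and \eqref{eq:list} is a basis of the apolar algebra that appears in \cite[Section~7]{CCCGW}. Discarding unmasked workers and scaling the remaining masks to one is also a step in a recent converse for secure matrix multiplication \cite{Tables}. Our contribution is to reduce the coding problem to this kind of count and to carry it out in elementary terms. None of the cited results is used in the proofs.

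\section{Problem Formulation}

We use the model of \cite{YA}. Let $\bV$ and $\bU$ be finite-dimensional vector spaces over a finite field $\bF$, and let $g:\bV\to\bU$ be a polynomial map of total degree $d\ge1$.\footnote{The degree is that of the representation in which every individual exponent is less than $|\bF|$.} The dataset is $X_1,\dots,X_K\in\bV$, and $f$ is given by \eqref{eq:def}. We write $[n]=\{1,\dots,n\}$.

A \emph{linear scheme} with $N$ workers draws keys $Z_1,\dots,Z_R$ uniformly from $\bV$, independently of each other and of the data. Worker $i$ stores
\begin{align}
 \tilde X_i=\sum_{k=1}^K a_{ik}X_k+\sum_{r=1}^R b_{ir}Z_r
\end{align}
and returns $g(\tilde X_i)$. The master outputs $\sum_{i=1}^N\lambda_i g(\tilde X_i)$. The number of keys is arbitrary, and the coefficients $a_{ik},b_{ir},\lambda_i\in\bF$ may depend on $g$.

The scheme is \emph{valid} if its output equals $f(X_1,\dots,X_K)$ for all values of the data and the keys. It is \emph{data-private} if $I(X_1,\dots,X_K;\tilde X_i)=0$ for every worker $i$ and every distribution of the data.

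\section{Main Results}

The following is Theorem~1 of \cite{YA}, with the size of the field made explicit.

\begin{theorem}\label{thm:main}
Let $K\ge1$, and let $g$ have degree $d\ge 1$.
\begin{enumerate}
\item[(a)] If $|\bF|\ge K+d+1$, then Harmonic Coding is a valid, data-private linear scheme with $K(d-1)+2$ workers. The same coefficients work for every polynomial of degree at most $d$.
\item[(b)] If the characteristic of $\bF$ is greater than $d$, then every valid, data-private linear scheme for $g$ has at least $K(d-1)+2$ workers.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (b) in \cite{YA} has three layers. First, $g$ is polarized to a multilinear map, using a lemma of \cite{LCC}. Next, a scheme for that map is converted into one that evaluates a map of degree $d-1$ at all $K$ inputs with one worker fewer. Finally, the lower bound for batch evaluation is quoted from \cite{LCC}, where it is proved by induction. The proof below constructs no auxiliary scheme and uses no induction.
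\end{remark}

\begin{remark}
Along the way, \cite{YA} obtains a further bound for multilinear $g$, which holds in every characteristic and for nonlinear decoders. That statement is not part of Theorem~\ref{thm:main}. We neither use it nor reprove it.
\end{remark}

Part (a) is proved in Section~\ref{sec:ach} and part (b) in Section~\ref{sec:conv}.

\section{Achievability Scheme}\label{sec:ach}

We first illustrate the cancellation in a small case. The general proof does not depend on the example.

\subsection{Example for $K=2$, $\deg g=2$}

Suppose that the characteristic is at least $5$. Take one key $Z$ and form the running averages
\[
 P_0=Z,\qquad P_1=\frac{Z+X_1}{2},\qquad P_2=\frac{Z+X_1+X_2}{3}.
\]
Every quadratic $g$ satisfies
\begin{align*}
 g(X_1)&=\tfrac43\,g(P_1)-\tfrac12\,g(P_0)+\tfrac16\,g(2X_1-Z),\\
 g(X_2)&=\tfrac94\,g(P_2)-\tfrac43\,g(P_1)+\tfrac1{12}\,g(3X_2-X_1-Z).
\end{align*}
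In the sum, $g(P_1)$ drops out. Four evaluations remain, and each argument is masked by $Z$. Over $\bF_5$ this is the example given in \cite{YA}.

\subsection{General Scheme}

Since $|\bF|\ge K+d+1$, we can choose $c\in\bF$ such that
\[
 s_j\triangleq c+j\ne0\qquad(0\le j\le K),
\]
and then choose distinct $\alpha_1,\dots,\alpha_{d-1}\in\bF$ outside $\{0,s_0,\dots,s_K\}$. With one key $Z$, define
\begin{align}
 P_j&\triangleq\frac{cZ+X_1+\dots+X_j}{s_j} &&(0\le j\le K),\\
 u_j(s)&\triangleq X_j+\frac{s_{j-1}(P_{j-1}-X_j)}{s} &&(j\in[K],\ s\neq 0).
\end{align}
From $s_j=s_{j-1}+1$ and $s_jP_j=s_{j-1}P_{j-1}+X_j$ we get
\begin{align}\label{eq:ends}
 u_j(s_{j-1})=P_{j-1},\qquad u_j(s_j)=P_j.
\end{align}

Two workers store $P_0$ and $P_K$. Another $K(d-1)$ workers store $u_j(\alpha_i)$ for $j\in[K]$ and $i\in[d-1]$. This is exactly Harmonic Coding: the parameters called $c$ and $\beta_i$ in \cite{YA} are our $-c$ and $c/\alpha_i$.

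The coefficient of $Z$ in a stored variable is $1$, $c/s_K$ or $c/\alpha_i$, and none of these is zero. Each stored variable is therefore uniform whatever the data, so the scheme is data-private. For validity, put
\[
 q(s)\triangleq\prod_{i=1}^{d-1}(s-\alpha_i),\qquad
 T_j\triangleq\frac{s_j^d}{q(s_j)}\,g(P_j).
\]
The next lemma is the counterpart of \cite[Lemma~1]{YA}. Appendix~\ref{app:ach} proves it by dividing $s^dg(u_j(s))$ by $q(s)$.

\begin{lemma}\label{lem:ach}
If $\deg g\le d$, then for each $j\in[K]$ the difference $g(X_j)-(T_j-T_{j-1})$ is a linear combination of $g(u_j(\alpha_1)),\dots,g(u_j(\alpha_{d-1}))$. The coefficients do not depend on $g$, the data or the key.
\end{lemma}

Summing over $j$ shows that $f(X_1,\dots,X_K)-(T_K-T_0)$ is a fixed linear combination of the workers' answers. The terms $T_0$ and $T_K$ are fixed multiples of the answers $g(P_0)$ and $g(P_K)$. Hence the master can decode $f$ linearly, which proves Theorem~\ref{thm:main}(a).

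\section{Converse}\label{sec:conv}

The converse rests on the following statement about sums of powers. Appendix~\ref{app:conv} proves it by counting the monomials in \eqref{eq:list}. We write $x=(x_1,\dots,x_K)$.

\begin{lemma}\label{lem:conv}
Let $\bE$ be a field of characteristic greater than $d\ge1$. Suppose that $\mu_1,\dots,\mu_n\in\bE$ and $v_1,\dots,v_n\in\bE^K$ satisfy
\begin{align}\label{eq:powers}
 \sum_{i=1}^n\mu_i\,(1+v_i\cdot x)^d=x_1^d+\dots+x_K^d
\end{align}
in $\bE[x]$. Then $n\ge K(d-1)+2$.
\end{lemma}

Consider a valid, data-private linear scheme for $g$ with $N$ workers, over a field $\bF$ of characteristic greater than $d$. We derive an identity of the form \eqref{eq:powers} with $n\le N$. Since $|\bF|>d$, a polynomial of degree at most $d$ that vanishes at every point over $\bF$ is the zero polynomial.

\emph{Validity gives a sum of powers.} Let $g_d$ be the homogeneous part of $g$ of degree $d$, and choose $w\in\bV$ with $g_d(w)\ne0$. Run the scheme on $X_k=x_kw$ and $Z_r=z_rw$, where the $x_k$ and $z_r$ are scalars. With $a_i=(a_{ik})_k$ and $b_i=(b_{ir})_r$, validity says that
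\[
 \sum_{i=1}^N\lambda_i\,g\big((a_i\cdot x+b_i\cdot z)\,w\big)=\sum_{k=1}^K g(x_kw)
\]
for all $x\in\bF^K$ and $z\in\bF^R$. Both sides have degree at most $d$, so they agree as polynomials. Taking the parts of degree $d$ and cancelling the nonzero vector $g_d(w)$, we obtain
\begin{align}\label{eq:waring}
 \sum_{i=1}^N\lambda_i\,(a_i\cdot x+b_i\cdot z)^d=x_1^d+\dots+x_K^d
\end{align}
in $\bF[x,z]$.

\emph{Privacy lets us divide by the masks.} If $b_i=0$, then $\tilde X_i$ is a function of the data alone. Privacy forces this function to be constant, so $a_i=0$ and the $i$th term of \eqref{eq:waring} vanishes.\footnote{The argument also covers coefficients drawn at random, independently of the data and the keys. For a fixed dataset, $\Pr[\tilde X_i=0]=\Pr[b_i\ne0]/|\bV|+\Pr[b_i=0,\ \sum_k a_{ik}X_k=0]$, and privacy makes this the same for all datasets. Comparing the zero dataset with one whose only nonzero entry is $X_k$ gives $\Pr[b_i=0,\ a_{ik}\ne0]=0$. We may therefore fix any outcome of the coefficients that has positive probability.} Discard all such terms. In each remaining term, $b_i\cdot z$ is a nonzero element of the field of rational functions $\bE=\bF(z_1,\dots,z_R)$. Thus \eqref{eq:waring} becomes \eqref{eq:powers} over $\bE$, with
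\[
 \mu_i=\lambda_i\,(b_i\cdot z)^d,\qquad v_i=\frac{a_i}{b_i\cdot z}.
\]
Lemma~\ref{lem:conv} gives $N\ge K(d-1)+2$, which proves Theorem~\ref{thm:main}(b).

\section{Conclusion}

We have proved the validity and optimality of Harmonic Coding from one polynomial division and one dimension count. The converse shows why the optimum depends on $g$ only through its degree: every scheme for every $g$ produces the identity \eqref{eq:waring}, in which $g$ no longer appears.

The proof also shows where the characteristic matters. Apart from ensuring $|\bF|>d$, it is used only to keep the multinomial coefficients of order $d$ nonzero. Some such hypothesis is necessary. As observed in \cite{YA}, when $d$ equals the characteristic the map $g(x)=x^d$ is additive, and two workers suffice.

\appendices

\section{Proof of Lemma \ref{lem:ach}}\label{app:ach}

For any $Y\in\bV$, the expression $g(X_j+tY)$ is a polynomial in $t$ of degree at most $d$ with constant term $g(X_j)$. Taking $t=1/s$, we see that $p(s)\triangleq s^dg(u_j(s))$ is a polynomial in $s$ of degree at most $d$, whose coefficient of $s^d$ is $g(X_j)$. Division by the monic polynomial $q$ of degree $d-1$ gives
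\[
 p(s)=q(s)\big(s\,g(X_j)+C\big)+r(s),
\]
where $C\in\bU$ and $\deg r\le d-2$ (so $r=0$ if $d=1$).

By \eqref{eq:ends}, the ratio $p/q$ equals $T_j$ at $s_j$ and $T_{j-1}$ at $s_{j-1}$. These two points differ by $1$, so
\[
 T_j-T_{j-1}=g(X_j)+\frac{r(s_j)}{q(s_j)}-\frac{r(s_{j-1})}{q(s_{j-1})}.
\]
At the $d-1$ distinct roots of $q$ we have $r(\alpha_i)=p(\alpha_i)=\alpha_i^d\,g(u_j(\alpha_i))$. By interpolation, $r(s_j)$ and $r(s_{j-1})$ are fixed linear combinations of these values. \qed

\section{Proof of Lemma \ref{lem:conv}}\label{app:conv}

Let $m$ be a monomial of degree at most $d$. Its coefficient on the left side of \eqref{eq:powers} is $\sum_i\mu_i\,m(v_i)$ times a multinomial coefficient. That factor divides $d!$, so it is nonzero in $\bE$, and it equals $1$ when $m=x_k^d$. Hence $\sum_i\mu_i\,m(v_i)$ is $1$ if $m$ is one of $x_1^d,\dots,x_K^d$, and $0$ otherwise. By linearity, every $h\in\bE[x]$ of degree at most $d$ satisfies
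\begin{align}\label{eq:moment}
 \sum_{i=1}^n\mu_i\,h(v_i)=\text{the sum of the coefficients of }x_1^d,\dots,x_K^d\text{ in }h.
\end{align}

Suppose that $n<K(d-1)+2$. Then some nonzero linear combination $p$ of the $K(d-1)+2$ monomials in \eqref{eq:list} vanishes at $v_1,\dots,v_n$. Let $x_k^j$ be a monomial of highest degree in $p$, taking $k=1$ if $j=0$, and put
\[
 h=x_k^{d-j}\,p.
\]
Then $h$ has degree $d$ and contains $x_k^d$ with a nonzero coefficient. It contains no $x_l^d$ with $l\ne k$. For $j<d$ this holds because $x_k$ divides $h$, and for $j=d$ it holds because \eqref{eq:list} has only one monomial of degree $d$. So the right side of \eqref{eq:moment} is nonzero. But $h$ vanishes at every $v_i$, so the left side is zero, a contradiction. \qed

\end{document}
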